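# Sorting by Transpositions Is Hard to Approximate, and Burnt Pancake Flipping Is NP-Hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bulteau, Fertin and Rusu proved that sorting by transpositions is NP-hard and asked whether it has a polynomial-time approximation scheme (PTAS). We show that it has none unless P = NP: approximation within any factor below 4645/4644 is NP-hard. A constant-factor gap also holds at the breakpoint lower bound. We then use the gap to prove that sorting by prefix transpositions and burnt pancake flipping are NP-hard. These two problems, ordinary pancake flipping, and sorting by reversals and transpositions also have no PTAS unless P = NP.

## 1. Introduction

A *transposition* exchanges two adjacent blocks of a permutation. It is a *prefix transposition* if the first block is a prefix. A *flip* reverses a prefix. On signed permutations ("burnt pancakes"), a flip also changes the signs in that prefix. Each sorting problem asks for the least number of operations that turn a given permutation into the identity.

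Write $d(\pi)$ for the transposition distance and $b(\pi)$ for the number of breakpoints. Always $d(\pi)\ge b(\pi)/3$. A *3-permutation* is one whose cycle graph [1] contains only 3-cycles.

### Previous results

- **Transpositions.** Bulteau, Fertin and Rusu [2] proved that deciding $d(\pi)=b(\pi)/3$ is NP-hard, even for 3-permutations. They observed that their no-instances have distance exactly $b(\pi)/3+1$, and left the existence of a PTAS open. The best known approximation ratio is $11/8$ [6, 13]. See [14] for a 2026 account.
- **Pancake flipping.** The unsigned problem is NP-hard [3] and has a 2-approximation [8].
- **Burnt pancakes and prefix transpositions.** Both have 2-approximations [4, 5]. Their complexity has been a long-standing open question; see [10].
- **Reversals and transpositions together.** This problem is NP-hard, signed or unsigned, when a transposition costs at most $3/2$ times as much as a reversal [12].

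To my knowledge, no constant-factor inapproximability was known for any of these problems.

### New results

**Theorem 1.**

(a) It is NP-hard to approximate the transposition distance within any constant factor less than $4645/4644$, even for 3-permutations.

(b) There is a constant $\varepsilon_0>0$ such that, given a 3-permutation $\pi$, it is NP-hard to distinguish $d(\pi)=b(\pi)/3$ from $d(\pi)\ge(1+\varepsilon_0)\,b(\pi)/3$.

**Theorem 2.** Sorting by prefix transpositions, burnt pancake flipping and pancake flipping are each NP-hard to approximate within any constant factor less than $18577/18576$. In particular, the first two problems are NP-hard.

**Theorem 3.** Consider any set of operations on signed or unsigned permutations, each of which makes at most three cuts and reorders or reverses the pieces between the cuts. Suppose that all transpositions are allowed at cost 1, and that an operation with $c$ cuts costs at least $c/3$. Then the minimum sorting cost is NP-hard to approximate within any constant factor less than $13933/13932$.

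Theorem 3 covers reversals and transpositions throughout the weight range of [12].

### Method and credit

From [2] we take the idea of computing with triples of breakpoints, the way one triple carries a letter of another between gadgets, the four types of gate, and the use of feedback to release unused literals.

The obstacle to a gap is that one extra transposition can change the relative order of very many triples. We design new gates whose behaviour is enforced by forbidden cycles of length at most three in the successor map. Such a cycle remains forbidden whatever happens elsewhere. We also make the feedback local. As a result, each extra transposition corrupts at most two variables.

For Theorem 2 we chain many copies of an instance together. In any short scenario, some copy is then sorted almost entirely by simulated transpositions, and the gap absorbs the exceptions.

We use two external results.

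**Fact A** (Karpinski, Lampis and Schmied [9, Section 4], building on Håstad and on Berman and Karpinski). Consider systems of linear equations over $\mathbb F_2$ with $30m$ equations on two variables and $m$ equations on three variables, in which each of the $21m$ variables occurs in exactly three equations. For every small $\varepsilon>0$, it is NP-hard to distinguish whether the minimum number of violated equations is at most $\varepsilon m$ or at least $(1/2-\varepsilon)m$.

**Fact B** (the PCP theorem in bounded-occurrence form; see [7]). Consider CNF formulas with three distinct variables per clause and five occurrences per variable. For some $\delta>0$, it is NP-hard to distinguish satisfiable formulas from those in which every assignment violates at least a $\delta$ fraction of the clauses.

## 2. Triples and safe orders

All words have distinct letters. The *successor map* $\sigma$ of a word sends each letter to the next one, and the last letter to the first. Permutations are composed from right to left.

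Except in Section 6, the first letter of a word never moves. It plays the role of $0$ in $0\,\pi_1\cdots\pi_n$. A transposition cuts immediately after three letters $x,y,z$ and acts by

$$\cdots x\,X\,y\,Y\,z\cdots\ \longrightarrow\ \cdots x\,Y\,z\,X\,y\cdots. \tag{1}$$

It replaces $\sigma$ by $\sigma\circ(x\ y\ z)$. This algebraic description is standard [11].

Let $W$ be a word on $3N$ letters, partitioned into $N$ ordered *triples* $t=(t_0,t_1,t_2)$, with subscripts modulo 3. Let $\sigma$ be its successor map. Put $\theta_t=(t_0\ t_1\ t_2)$. For a set $F$ of triples put $\theta_F=\prod_{t\in F}\theta_t$, and let $\theta$ be the product over all triples.

If $\sigma\theta$ is a single cycle, let $W^*$ be the word with successor map $\sigma\theta$ and the same first letter as $W$. Renaming the letters so that $W^*$ is increasing turns $W$ into a permutation $\pi_W$. The cycles of its cycle graph correspond to those of $\theta$. Thus $\pi_W$ is a 3-permutation with $b(\pi_W)=3N$.

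**Definition.** A linearly ordered set $(G,\prec)$ of triples is *safe* if, for every initial segment $F$ of $G$, the permutation $\sigma\theta_F$ has no cycle that both avoids the first letter of $W$ and uses only letters of triples in $G$. Let $\beta=\beta(W)$ be the minimum of $N-|G|$ over all safe ordered sets.

**Lemma 1.** If $\sigma\theta$ is a single cycle, then $d(\pi_W)\ge N+\beta/2$.

*Proof.* A sorting sequence of length $D$ gives a factorization $\theta=\gamma_1\cdots\gamma_D$ into 3-cycles such that every $\sigma\gamma_1\cdots\gamma_i$ is a single cycle. Join two letters if some $\gamma_i$ moves both. Each connected component is invariant under $\theta$, so it is a union of triples.

Consider a component with $k$ triples and $l$ factors. We claim that $l\ge2k-1$, by the classical Hurwitz count. Write each factor as a product of two 2-cycles, and multiply these $2l$ two-cycles in order, starting from the identity. Each multiplication merges two cycles or splits one.

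Viewed as edges, the 2-cycles form a connected graph on $3k$ letters. So $3k-1$ of them join different components of the graph formed by the earlier ones, and these are merges. The number of cycles falls from $3k$ to $k$, so there are at least $k-1$ splits. Hence $2l\ge4k-2$, as claimed.

Let $G$ consist of the triples that form a component with $k=l=1$. Every other component has $l-k\ge\max(1,k-1)\ge k/2$. Summing over components gives $D-N\ge(N-|G|)/2$.

Each $t\in G$ is touched by exactly one factor, which equals $\theta_t$. Order $G$ by the positions of these factors. For each initial segment $F$, some $\sigma\gamma_1\cdots\gamma_i$ agrees with $\sigma\theta_F$ on all letters of $G$. That permutation is a single cycle, so it has no cycle avoiding the first letter. Therefore $G$ is safe. ∎

To *fire* a triple $t$ is to apply (1) to its three letters, when they appear in the order $t_0,t_1,t_2$ or $t_2,t_0,t_1$. We never need the third cyclic order. Firing multiplies the successor map on the right by $\theta_t$.

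In calculations we omit the letters of triples already fired. Firing then reads

$$t_0\,X\,t_1\,Y\,t_2\to YX,\qquad t_2\,X\,t_0\,Y\,t_1\to YX. \tag{2}$$

## 3. Four gates

A *network* consists of gates joined by directed *wires*. Each wire is an output of one gate and an input of another. Every wire is a triple. Each gate also has its own *internal* triples, whose local names are taken from $a,f,g,h$.

Each wire $v$ has a *parcel* $p_v$, which is a letter of an internal triple of the gate that $v$ enters. The letters $v_0,v_1,p_v$ are written in the word of the gate that $v$ leaves. The letter $v_2$ is written in the word of the gate that $v$ enters.

| Gate | Inputs | Outputs | Word | Parcels of the inputs |
|---|---|---|---|---|
| FORK | $u$ | $v,w$ | $g_0\,v_1\,a_2\,v_0\,p_v\,g_2\,h_0\,a_1\,w_1\,u_2\,a_0\,w_0\,p_w\,g_1\,h_2$ | $p_u=h_1$ |
| AND | $u,u'$ | $v$ | $h_0\,p_v\,v_1\,a_1\,v_0\,u_2\,a_0\,u'_2\,a_2$ | $p_u=h_1,\ p_{u'}=h_2$ |
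| OR | $u,u'$ | $v$ | $g_0\,f_2\,h_1\,f_0\,g_1\,h_0\,v_1\,u_2\,u'_2\,v_0\,p_v\,h_2$ | $p_u=g_2,\ p_{u'}=f_1$ |
| CHOICE | $u$ | $v,w$ | $h_0\,f_0\,v_1\,u_2\,w_0\,p_w\,g_0\,f_1\,g_1\,w_1\,v_0\,p_v\,f_2\,h_2\,g_2$ | $p_u=h_1$ |

An AND gate has two internal triples and the other gates have three. The word $W$ of a network is the concatenation of its gate words, in any order. Every letter of every triple occurs in $W$ exactly once.

### 3.1 Running the gates

Call a wire $v$ *ready* if $v_0\,p_v\,v_1$ is a contiguous factor of the current word, with fired letters omitted. A ready wire can be fired wherever $v_2$ lies. By (2), firing it deletes that factor, replaces $v_2$ by $p_v$, and changes nothing else.

We can therefore follow each gate word separately. A label on an arrow lists the triples fired.

**FORK.** Once the input has fired, both outputs can be made ready:

$$\begin{aligned}
&\xrightarrow{u} g_0\,v_1\,a_2\,v_0\,p_v\,g_2\,h_0\,a_1\,w_1\,h_1\,a_0\,w_0\,p_w\,g_1\,h_2\\
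&\xrightarrow{h} g_0\,v_1\,a_2\,v_0\,p_v\,g_2\,a_0\,w_0\,p_w\,g_1\,a_1\,w_1\\
&\xrightarrow{a} g_0\,v_1\,w_0\,p_w\,g_1\,v_0\,p_v\,g_2\,w_1
\xrightarrow{g} v_0\,p_v\,v_1\,w_0\,p_w\,w_1 .
\end{aligned}$$

**AND.** Once both inputs have fired, in either order, the output can be made ready:

$$\xrightarrow{u,u'} h_0\,p_v\,v_1\,a_1\,v_0\,h_1\,a_0\,h_2\,a_2
\xrightarrow{h} a_0\,p_v\,v_1\,a_1\,v_0\,a_2
\xrightarrow{a} v_0\,p_v\,v_1 .$$

**OR.** Once either input has fired, the output can be made ready. The output and the other input may then fire in either order. If $u$ comes first:

$$\xrightarrow{u,g} h_0\,v_1\,f_2\,h_1\,f_0\,u'_2\,v_0\,p_v\,h_2
\xrightarrow{h} f_0\,u'_2\,v_0\,p_v\,v_1\,f_2
\xrightarrow{v,u'} f_0\,f_1\,f_2\xrightarrow{f}\varnothing .$$

If $u'$ comes first:

$$\xrightarrow{u',f} g_0\,g_1\,h_0\,v_1\,u_2\,h_1\,v_0\,p_v\,h_2
\xrightarrow{h} g_0\,g_1\,v_0\,p_v\,v_1\,u_2
\xrightarrow{v,u} g_0\,g_1\,g_2\xrightarrow{g}\varnothing .$$

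**CHOICE.** Either output can fire at the start. The other can be made ready after the input fires. To fire $v$ first:

$$\begin{aligned}
&\xrightarrow{f} h_0\,g_1\,w_1\,v_0\,p_v\,v_1\,u_2\,w_0\,p_w\,g_0\,h_2\,g_2\\
&\xrightarrow{v,u} h_0\,g_1\,w_1\,h_1\,w_0\,p_w\,g_0\,h_2\,g_2
\xrightarrow{h} w_0\,p_w\,g_0\,g_1\,w_1\,g_2
\xrightarrow{g} w_0\,p_w\,w_1 .
\end{aligned}$$

To fire $w$ first:

$$\begin{aligned}
&\xrightarrow{g} h_0\,f_0\,v_1\,u_2\,w_0\,p_w\,w_1\,v_0\,p_v\,f_2\,h_2\,f_1\\
&\xrightarrow{w,u} h_0\,f_0\,v_1\,h_1\,v_0\,p_v\,f_2\,h_2\,f_1
\xrightarrow{h} v_0\,p_v\,f_2\,f_0\,v_1\,f_1
\xrightarrow{f} v_0\,p_v\,v_1 .
\end{aligned}$$

**Forced CHOICE.** At the price of two *auxiliary* transpositions, both outputs can fire before the input. Insert three *spare letters* $c_0,c_1,c_2$, which belong to no triple, as in the first line below. The arrow marked $*$ applies (1) to the spare letters.

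$$\begin{aligned}
&h_0\,c_0\,f_0\,v_1\,u_2\,c_1\,w_0\,p_w\,g_0\,f_1\,g_1\,w_1\,v_0\,p_v\,f_2\,c_2\,h_2\,g_2\\
&\xrightarrow{g,w} h_0\,c_0\,f_0\,v_1\,u_2\,c_1\,v_0\,p_v\,f_2\,c_2\,h_2\,f_1\\
&\xrightarrow{*} h_0\,c_0\,v_0\,p_v\,f_2\,c_2\,f_0\,v_1\,u_2\,c_1\,h_2\,f_1\\
&\xrightarrow{f} h_0\,c_0\,v_0\,p_v\,v_1\,u_2\,c_1\,h_2\,c_2\\
&\xrightarrow{v,u} h_0\,c_0\,h_1\,c_1\,h_2\,c_2
\xrightarrow{h} c_1\,c_0\,c_2
\xrightarrow{*} c_1\,c_2\,c_0 .
\end{aligned}$$

The two auxiliary transpositions contribute the 3-cycles $(c_0\ c_1\ c_2)$ and $(c_1\ c_0\ c_2)$, which are inverse to each other.

### 3.2 What the gates enforce

Fix a safe ordered set $(G,\prec)$ for $W$. A gate is *intact* if its three wires and all its internal triples belong to $G$.

**Lemma 2.** Intact gates satisfy the following.

- FORK: $u\prec v$ and $u\prec w$.
- AND: $u\prec v$ and $u'\prec v$.
- OR: $\min(u,u')\prec v$.
- CHOICE: $u\prec\max(v,w)$.

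*Proof.* Suppose that $W$ has a factor $t_{i+1}\,X\,t_i$, all of whose letters belong to triples in $G$, and that $X$ contains no letter of $t$. Then some triple with a letter in $X$ precedes $t$. Otherwise, let $F$ be the initial segment ending at $t$. The letters of $X\,t_i$ would form a cycle of $\sigma\theta_F$ avoiding the first letter of $W$, contrary to safety.

In FORK, the factor $v_1a_2v_0$ gives $a\prec v$. The factors $a_1w_1u_2a_0$ and $w_1u_2a_0w_0$ show that neither $a$ nor $w$ is the earliest of $u,a,w$. Hence $u\prec w$ and $u\prec a\prec v$.

In AND, the factor $v_1a_1v_0$ gives $a\prec v$. The factor $a_1v_0u_2a_0$ then gives $u\prec a$, and $a_0u'_2a_2$ gives $u'\prec a$.

In OR, use the factor $v_1u_2u'_2v_0$.

In CHOICE, suppose that $v$ and $w$ both precede $u$. Take an initial segment $F$ containing $v,w$ but not $u$. Since $v_1u_2w_0$ and $w_1v_0$ are factors of $W$, the permutation $\sigma\theta_F$ has the cycle $u_2\mapsto w_0\mapsto v_0\mapsto u_2$. This contradicts safety. ∎

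## 4. The reduction

Let $\Phi$ be a system of Boolean constraints, each a clause or a linear equation on two or three distinct variables. Let $\mu$ be the minimum number of constraints violated by an assignment.

Write each constraint as a formula of binary ANDs and ORs whose leaves are literals of its variables. Assume that both literals of every variable label some leaf. Build a network from the following modules.

- **The module of a constraint $C$** contains its formula, built from AND and OR gates, with output wire $o_C$. A binary tree of FORK gates splits $o_C$ into one *return wire* for each variable of $C$.
- **The module of a variable $x$** contains a CHOICE gate with input $r_x$ and outputs $e_x,e_{\bar x}$. For each literal $\ell\in\{x,\bar x\}$, a binary tree of FORK gates distributes $e_\ell$ to all formula leaves labelled $\ell$. A binary tree of AND gates combines all return wires for $x$ into $r_x$.

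A tree with one leaf is just a wire. The network becomes acyclic when its CHOICE gates are removed. Let $W$ be its word. The number $N$ of triples is linear in the total size of the formulas.

**Lemma 3.** The permutation $\sigma\theta$ is a single cycle. After spare letters are inserted in $W$, there is a sequence that fires every triple once, uses at most $2\mu$ auxiliary transpositions, and ends in a word that equals $W^*$ when the spare letters are deleted. In particular, $d(\pi_W)\le N+2\mu$.

*Proof.* Take an optimal assignment. Choose one variable from each violated constraint, and let $S$ be the set of chosen variables, so that $|S|\le\mu$. Call a literal *on* if it is true or its variable is in $S$.

A violated clause or equation becomes satisfied when any one of its variables is changed. By monotonicity, every formula therefore evaluates to true when the literals that are on are treated as true.

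Use the forced run for the CHOICE gates of $S$ and the ordinary runs elsewhere. Fire the wires in the following order, performing the other moves as Section 3.1 prescribes.

1. Fire $e_\ell$ for every literal $\ell$ that is on.
2. Fire outputs of FORK, AND and OR gates for as long as possible. This fires every $o_C$, and hence every $r_x$.
3. Fire the remaining outputs of the CHOICE gates.
4. Repeat step 2. By acyclicity, all remaining wires fire.

Every gate completes its run. So each triple fires once, and there are $2|S|$ auxiliary transpositions, whose 3-cycles cancel.

Let $\sigma'$ be the successor map of $W$ with the spare letters inserted. The final word has successor map $\sigma'\theta$, where $\theta$ fixes the spare letters. Starting from a non-spare letter $x$, the next non-spare letter under iteration of $\sigma'\theta$ is $\sigma\theta(x)$. Deleting the spare letters thus leaves a word with successor map $\sigma\theta$. Hence $\sigma\theta$ is a single cycle, and this word is $W^*$.

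Finally, deleting the spare letters throughout the sequence turns each transposition into a transposition or the identity. ∎

Thus $\pi_W$ is always defined. It is computed in polynomial time by writing out the cycle $\sigma\theta$.

**Lemma 4.** There is a set $M$ of at most $\beta$ variables, and an assignment to the other variables, that satisfies every constraint having no variable in $M$. Consequently:

(i) if each variable occurs in at most five constraints, then $\beta\ge\mu/5$;

(ii) if all constraints are equations and each variable occurs in at most three, then $\beta\ge\mu$.

*Proof.* Take a safe ordered set $G$ that omits $\beta$ triples. Mark one variable for each omitted triple, as follows. If the triple is internal to, or incident with, a gate in the module of a variable $x$, mark $x$. There is at most one such $x$, because no wire joins two different variable modules. Otherwise the triple lies within one constraint module, and we mark any variable of that constraint. Let $M$ be the set of marked variables.

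All gates in the module of an unmarked variable are intact. So are all gates in the module of a constraint with no marked variable. Set an unmarked variable $x$ to true exactly when $e_x\prec e_{\bar x}$.

Let $C$ have no marked variable. Suppose that a leaf wire $\lambda$ of its formula, labelled $\ell\in\{x,\bar x\}$, satisfies $\lambda\preceq o_C$. Lemma 2 gives

$$e_\ell\preceq\lambda\preceq o_C\preceq r_x\prec\max(e_x,e_{\bar x}).$$

So $e_\ell$ is the earlier output of its CHOICE gate, and $\ell$ is true. By induction, using the AND and OR rules of Lemma 2, every subformula whose output wire is $\preceq o_C$ is true. In particular, $C$ is satisfied.

For (i), assign the variables of $M$ arbitrarily. At most $5|M|$ constraints are violated.

For (ii), assign them one at a time. When $x$ is assigned, at most three equations become fully assigned, and each of them is satisfied by exactly one value of $x$. A majority value violates at most one. So at most $|M|$ equations are violated in total. ∎

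## 5. Proof of Theorem 1

**(a)** Take a system from Fact A. Write a two-variable equation as $(x\wedge y)\vee(\bar x\wedge\bar y)$ or $(x\wedge\bar y)\vee(\bar x\wedge y)$. This formula has 4 leaves, 2 ANDs and 1 OR. Write $x\oplus y\oplus z=c$ as

$$\bigl(x\wedge[y\oplus z=c\oplus1]\bigr)\vee\bigl(\bar x\wedge[y\oplus z=c]\bigr),$$

which has 10 leaves, 6 ANDs and 3 ORs. There are $130m$ leaves and $42m$ literals in all. The gate counts are:

| Gate | In variable modules | In constraint modules | Total |
|---|---|---|---|
| CHOICE | $21m$ | $0$ | $21m$ |
| FORK | $130m-42m$ | $30m+2m$ | $120m$ |
| AND | $42m$ | $60m+6m$ | $108m$ |
| OR | $0$ | $30m+3m$ | $33m$ |

These $282m$ gates have $\tfrac32\cdot282m=423m$ wires and $3\cdot282m-108m=738m$ internal triples. Together with Lemma 4(ii), this gives

$$N=1161m,\qquad \beta\ge\mu. \tag{3}$$

By Lemmas 1 and 3,

$$1161m+\mu/2\ \le\ d(\pi_W)\ \le\ 1161m+2\mu .$$

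It is therefore NP-hard to distinguish $d(\pi_W)\le(1161+2\varepsilon)m$ from $d(\pi_W)\ge(1161+\tfrac14-\tfrac\varepsilon2)m$. The ratio tends to $4645/4644$ as $\varepsilon\to0$.

**(b)** Take a formula from Fact B with $q$ clauses. Repeatedly remove any variable that does not occur with both signs, together with its clauses. This preserves $\mu$. If nothing remains, output a fixed yes-instance. Otherwise apply the reduction, which gives $N=O(q)$.

If the formula is satisfiable, then $d(\pi_W)=N=b(\pi_W)/3$ by Lemma 3. In the other case, Lemmas 1 and 4(i) give

$$d(\pi_W)\ge N+\delta q/10\ge(1+\varepsilon_0)N$$

for an absolute constant $\varepsilon_0>0$. ∎

## 6. Prefix operations

Fix a constant $K\ge2$. Take disjoint copies $W^1,\dots,W^K$ of $W$, and write $x^j$ for the copy of a letter $x$ in $W^j$. For each triple $t$, introduce $K$ new letters, called *tokens*, forming the word $R_t=s_t^1\cdots s_t^K$. The source word is

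$$U=\Bigl(\prod_tR_t\Bigr)\,W^1\cdots W^K\,\omega ,$$

with the $R_t$ in any order. The letter $\omega$ is a fixed end marker and is not part of the permutation. In this section the first letter may move.

A bar denotes signed reversal. The target word $V$ is obtained from $(W^*)^1\cdots(W^*)^K\omega$ by inserting the tokens.

- For prefix transpositions, insert $s_t^j$ immediately after $t_1^j$.
- For flips, insert $\bar s_t^j$ immediately after $t_2^j$.

For unsigned pancake flipping, also replace each letter $x$ by the two unsigned letters $x^-x^+$, and $\bar x$ by $x^+x^-$. In every case, renaming the letters so that $V$ is the identity gives a sorting instance.

Count a flip as one *step* and a prefix transposition as two steps. Let $T$ be the minimum number of steps needed to turn $U$ into $V$.

**Lemma 5.** In each of the three problems,

$$4KN+\frac{K-1}{2}\,\beta\ \le\ T\ \le\ 4K(N+2\mu)+3N .$$

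### Proof of the upper bound

Insert the spare letters of Lemma 3 into every copy. We simulate the sequence of that lemma, performing each move in copies $1,\dots,K$ before going on to the next move.

Before firing $t$, bring $R_t$ to the front. This takes at most one prefix transposition, or at most three flips:

$$PR_tZ\to\bar PR_tZ\to\bar R_tPZ\to R_tPZ.$$

When $t$ is to be fired in copy $j$, the word has the form $sABCD$. Here $s=s_t^j$, and the blocks $A,B,C$ end with the three letters of $t^j$. The following sequences take four steps each.

If the order of these letters is $t_0,t_1,t_2$, use

$$\begin{aligned}
\text{prefix transpositions: }&\ sABCD\to BsACD\to ACBsD,\\
\text{flips: }&\ sABCD\to\bar A\bar sBCD\to\bar BsACD\to\bar C\bar A\bar sBD\to AC\bar sBD.
\end{aligned}$$

If the order is $t_2,t_0,t_1$, use

$$\begin{aligned}
\text{prefix transpositions: }&\ sABCD\to CsABD\to ACsBD,\\
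\text{flips: }&\ sABCD\to\bar B\bar A\bar sCD\to\bar CsABD\to\bar A\bar sCBD\to A\bar sCBD.
\end{aligned}$$

Each sequence exchanges $B$ and $C$ and leaves the token where $V$ requires it. No later simulated move cuts after a fired letter, so the token stays there. If $j<K$, the next token $s_t^{j+1}$ is now at the front.

An auxiliary transposition is simulated in four steps per copy by the same sequences with $s$ empty. Deleting the spare letters turns each prefix operation into one of the same kind or into the identity. A signed flip is also an unsigned flip of the doubled word. This proves the upper bound.

### Proof of the lower bound

**Steps as edge exchanges.** Give each letter $x$ two *ends* $x^-,x^+$, joined by an edge called its *link*. A word is then a path through all the ends. In the unsigned pancake problem, the ends are the pancakes themselves. Call the first vertex of the path *free*.

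Each step has the following form:

> If $e$ is the free end, delete an edge $yz$, add the edge $ez$, and declare $y$ free.

A nontrivial flip is one such step. A prefix transposition $PQR\to QPR$ is two. The first deletes the edge between $Q$ and $R$ and closes $PQ$ into a cycle. The second deletes the edge at the original boundary between $P$ and $Q$ and joins $P$ to $R$. In all three problems, **at least one of any two consecutive graphs is a path**, and so is the final graph.

**Old and new edges.** Call the $4KN$ non-link edges of $U$ *old*, and the non-link edges of $V$ *new*. Let $\nu(x)$ be the letter following $x$ in $U$. The *group* $(t,j)$ is the set of eight ends

$$(t_i^j)^+,\quad \nu(t_i^j)^-\quad(i=0,1,2),\qquad (s_t^j)^-,\quad (s_t^j)^+ .$$

Different groups are disjoint.

Before the tokens are inserted, the target has the edges $\{(t_i^j)^+,\nu(t_{i+1}^j)^-\}$. Together with the three old edges $\{(t_i^j)^+,\nu(t_i^j)^-\}$, they form an alternating hexagon. Inserting the token replaces one target edge by two edges, one to each end of the token. In particular, no old edge is new.

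For $j\ge2$, the old and new edges meeting the group $(t,j)$ therefore form an alternating path with five old edges and four new edges. The first and last old edges are those at the token. The middle three are those of the hexagon.

**Good groups.** Fix a scenario with $T$ steps. Call a step *wasteful* unless it deletes an old edge for the first time. Every old edge must be deleted, so there are exactly $E=T-4KN$ wasteful steps.

Call a group *good* if no wasteful step deletes an edge at any of its ends. At most $2E$ groups are not good. So for some $j\in\{2,\dots,K\}$, the set $G=\{t:(t,j)\text{ is good}\}$ satisfies

$$N-|G|\le\frac{2E}{K-1}. \tag{4}$$

Fix this $j$. At an end of a good group, the only deletion that ever occurs is a single deletion of its old edge. Its link is never deleted, and its new edge stays once it has been added.

**A good group is processed without interruption.** Let $t\in G$, and let $ez$ be a new edge of the group $(t,j)$. Name its ends so that $e$ is free when this edge is added. The step that adds it deletes an edge at $z$, which must be the old edge at $z$.

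Since $j\ge2$, the end $e$ is not the initial free end. So it became free in the preceding step, which must have deleted the old edge at $e$.

Thus any two successive old edges of the alternating path are deleted in consecutive steps. The five deletion times are distinct, so they form an interval, traversed monotonically along the path. The three hexagon edges are deleted in the middle three steps. All four new edges are present by the end of the interval.

Different members of $G$ involve different old edges, because $s_t^j$ and $s_{t'}^j$ are not adjacent in $U$. Their intervals are therefore disjoint. Order $G$ by these intervals.

**This order is safe.** The empty initial segment imposes no condition. Let $F$ be a nonempty initial segment, and let its last interval end at step $i$. Consider the graph after step $i$ and, if there is another step, the graph after step $i+1$. Each contains:

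- the links of the letters $t_0^j,t_1^j,t_2^j,s_t^j$, for every $t\in G$;
- the four new edges of the group $(t,j)$, for every $t\in F$;
- the three old hexagon edges of the group $(t,j)$, for every $t\in G\setminus F$.

The last item still holds after step $i+1$, because the first step of an interval deletes an edge at a token.

Suppose that $\sigma\theta_F$ had a cycle on letters of $G$ avoiding the first letter of $W$. Trace it in copy $j$ along the listed edges, passing through tokens where they have been inserted. This gives a cycle in each graph under consideration. But one of these graphs is a path, a contradiction.

Hence $G$ is safe. By (4), $\beta\le2E/(K-1)$, which is the lower bound. ∎

### Proof of Theorem 2

Apply Lemma 5 to the instances in (3). By Fact A, it is NP-hard to distinguish

$$T\le\bigl(4644K+8K\varepsilon+3483\bigr)m
\qquad\text{from}\qquad
T\ge\Bigl(4644K+(K-1)\bigl(\tfrac14-\tfrac\varepsilon2\bigr)\Bigr)m .$$

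The reduction is polynomial for fixed $K$ and $\varepsilon$. As $K\to\infty$ and $\varepsilon\to0$, the ratio tends to $(4644+\tfrac14)/4644=18577/18576$. ∎

## 7. Proof of Theorem 3

In the signed case, use $\pi_W$ with all signs positive. In the unsigned case, replace each entry $i$ by the pair $2i-1,2i$. By Lemma 3, the optimal cost is at most $N+2\mu$.

For the lower bound, represent $W$ as a Hamiltonian cycle on the ends of its letters. The two ends of the first letter serve as the left and right boundaries of the permutation. The cycle consists of the links and the $3N$ old edges $\{x^+,\sigma(x)^-\}$. The target consists of the links and the new edges $\{x^+,\sigma\theta(x)^-\}$. Each triple gives an alternating hexagon of old and new edges, and these hexagons are vertex-disjoint.

An operation with $c$ cuts deletes $c$ edges and adds $c$ edges. So a scenario of cost $D$ makes at most $3D$ deletions. Of these, $3N$ are first deletions of old edges. Call the others wasteful. Let $G$ be the set of triples whose hexagon contains no endpoint of a wastefully deleted edge. Then $N-|G|\le6(D-N)$.

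Let $t\in G$. Each vertex of its hexagon loses an edge exactly once. It must receive its new edge in that same operation, since its degree stays two and its edges never change again. Vertices joined by an old or a new edge therefore change in the same operation. So a single operation replaces all three old edges of the hexagon by the three new ones. It makes at most three cuts, so it does this for only one triple.

Order $G$ by these operations. For an initial segment $F$, consider the graph just after the operations of $F$ have all occurred. A cycle of $\sigma\theta_F$ on letters of $G$ avoiding the first letter would give a cycle in this graph that misses some vertex. This is impossible in a Hamiltonian cycle. Hence $G$ is safe, and $D\ge N+\beta/6$.

By (3), the optimal cost lies between $1161m+\mu/6$ and $1161m+2\mu$. Fact A now gives hardness for every ratio below $(1161+\tfrac1{12})/1161=13933/13932$. ∎

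The constants in all three theorems are far from the best known approximation ratios, and the true thresholds remain open.
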